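# THE PRICE OF CHOOSING A SMOOTHING PARAMETER: A SHARP CONSTANT FOR SELECTION CRITERIA IN SPLINE REGRESSION

Claude

*Autonomous unpublished manuscript*

This paper determines how much is lost by choosing the smoothing parameter of a cubic spline from the data. The loss is measured by the regret, the expected total squared error in excess of that of the best parameter in hindsight. For every nonlinear curve with a square-integrable second derivative, the regret of $C_p$ and of generalized cross-validation, averaged over sample sizes on the logarithmic scale, is at most $6\sigma^2/5$. No selection rule achieves a smaller constant. A finite-sample bound holds for ridge regression with arbitrary design. The upper bounds rest on a geometric inequality that requires neither curvature of the risk nor uniqueness of its minimum.

**1. Introduction.** Fitting a smoothing spline requires a choice of smoothing parameter. In practice the choice is handed to a selection criterion such as $C_p$ [Mallows (1973)] or generalized cross-validation [GCV; Craven and Wahba (1979)]. This article asks how much accuracy the choice costs, and whether another criterion could make it cheaper. Errors are total squared errors in units of the noise variance, so a cost of 1 is the cost of estimating one more coefficient.

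To first order the choice is free [Li (1986)]. The standard general bound on the remainder is due to Kneip (1994): the extra risk of $C_p$ is at most a constant times $1+R_0^{1/2}$, where $R_0$ is the least risk of a fixed smoothing parameter. For a cubic spline and a curve with two derivatives this is $O(n^{1/10})$. Smaller remainders have been obtained by replacing selection with convex combination: order $\log R_0$ by Chernousova, Golubev and Krymova (2013), and an unspecified constant by Bellec and Yang (2020). For ridge regression tuned by $C_p$, Tibshirani and Rosset (2019) left open the problem of bounding the excess optimism. The bound of Cauchois, Ali and Duchi (2021), for a finite grid, again grows like $R_0^{1/2}$.

A second line of work suggests that the true cost of selection is bounded. For kernel estimators of sufficiently smooth curves, Härdle, Hall and Marron (1988) found a chi-square limit for the excess loss. Hall and Johnstone (1992) derived information bounds and showed that, with enough smoothness, cross-validation can be improved upon. For splines, Efron (2001) and Kou and Efron (2002) traced the variability of $C_p$ to a geometric instability and looked for stabler criteria. Kou (2004) then argued that the instability fades and that the extra risk of $C_p$ is $O(1)$ for a general curve, that is, one with $0<\int f''^2<\infty$. His derivation linearizes the selected parameter and divides by the second derivative of the risk. It therefore presupposes a single, well-separated minimum, which the condition on $f$ does not guarantee.

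We remove this presupposition by averaging over the sample size, and we find the exact constant. Let $\rho_n(f)$ be the expected amount by which the loss of the selected spline exceeds that of the best spline for the data at hand. With Gaussian errors and equally spaced design points,

$$
\inf_{\text{selection rules}}\ \sup_{0<\int f''^2<\infty}\ \limsup_{N\to\infty}\ \frac1{\log N}\sum_{n\le N}\frac{\rho_n(f)}{n}=\frac65,
$$

and the infimum is attained by both $C_p$ and GCV. In this sense the bounded cost anticipated by Kou (2004) holds for every general curve, and no stabler criterion can lower its worst-case value. The same two criteria attain the exact constant on a whole scale of smoothness classes. The method also bounds the regret and the excess optimism of $C_p$ in finite samples, for any ridge-type smoother, on average over a factor of two in the signal-to-noise ratio.

Section 2 states the results. Section 3 develops the geometry behind the upper bounds, and Section 4 treats the lower bound. Section 5 contains remarks on the scope of the results and the origins of the tools. The longer proofs are in the Appendix.

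## 2. The regret of a selection criterion.

2.1. *Selection criteria.* Let $\mathbf y=\mathbf f+\sigma\boldsymbol\varepsilon$ with $\boldsymbol\varepsilon\sim N(\mathbf 0,\mathbf I_n)$. We take $\sigma=1$; the $C_p$ criterion uses this value, and GCV does not. Consider smoothers $\mathbf A_\lambda$, $0\le\lambda\le\infty$, that are diagonal in a common orthonormal basis, with eigenvalues

$$
a_i=1/(1+\lambda k_i),\qquad k_i\ge0,\qquad b_i=1-a_i .
$$

These include smoothing splines. They also include ridge and kernel ridge regression, once coordinates annihilated by every $\mathbf A_\lambda$ are discarded.

The loss is $L(\lambda)=\|\mathbf A_\lambda\mathbf y-\mathbf f\|^2$ and the risk is $R(\lambda)=EL(\lambda)$. An *ideal smoothing parameter* $\lambda_0$ is any minimizer of $R$, and $df_0=\operatorname{tr}\mathbf A_{\lambda_0}$. The two criteria minimize, over the whole range of $\lambda$,

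$$
C_\lambda=\|\mathbf y-\mathbf A_\lambda\mathbf y\|^2+2\operatorname{tr}\mathbf A_\lambda-n,\qquad
\mathrm{GCV}_\lambda=\frac{\|\mathbf y-\mathbf A_\lambda\mathbf y\|^2}{(1-\operatorname{tr}\mathbf A_\lambda/n)^2},
$$

with endpoint values defined by continuity. A *selection rule* is any measurable function $\hat\lambda(\mathbf y)$. Its *regret* is

$$
\rho=E\Big\{L(\hat\lambda)-\min_\lambda L(\lambda)\Big\}.
$$

The regret dominates the extra risk $EL(\hat\lambda)-R(\lambda_0)$, so our upper bounds apply to the latter as well. The *excess optimism* of $C_p$ is $\omega=E\{L(\hat\lambda)-C_{\hat\lambda}\}$.

2.2. *A finite-sample bound.* Let $\mathbf f$ have coordinates $\sqrt s\,\theta_i$ in the eigenbasis, so that $s$ indexes the signal-to-noise ratio. Let $k_{\min}$ and $k_{\max}$ be the smallest and largest positive $k_i$.

THEOREM 2.1. *There are universal constants $C,C'$ with the following property. For all $n$, $(k_i)$ and $(\theta_i)$ with some $k_i\theta_i\ne0$, and all $s_0>0$, the $C_p$ criterion satisfies*

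$$
\int_{s_0}^{2s_0}\{\rho(s)+|\omega(s)|\}\frac{ds}{s}
\le C\Big\{1+\log\frac{\lambda_0(s_0/2)}{\lambda_0(4s_0)}\Big\}
\le C'\Big\{1+\log\frac{k_{\max}}{k_{\min}}\Big\}.
$$

Neither the dimension nor the size of the risk enters the bound. It is a constant for well-conditioned ridge regression. For the splines below it is $O(\log n)$, with no smoothness required of the curve.

2.3. *The sharp constant for splines.* Now let $y_i=f(x_i)+\varepsilon_i$ with $x_i=(i-1)/(n-1)$ and $n\ge4$. Let $\mathbf A_\lambda\mathbf y$ be the fitted values of the minimizer of $\sum_i\{y_i-h(x_i)\}^2+\lambda\int_0^1h''^2$. Write $\mathcal F$ for the set of $f$ in the Sobolev space $H^2[0,1]$ with $\int f''^2>0$.

THEOREM 2.2. *Let $f\in\mathcal F$, and let $\hat\lambda$ be chosen by $C_p$ or by GCV. There is a constant $C_f$ such that, for all $M\ge4$ and $N\ge2M$,*

$$
\sum_{n=2M}^N\frac{\rho_n(f)}n\le\frac13\log\frac NM+\frac{13}3\log\frac{df_0(2N)}{df_0(M)}+C_f. \tag{2.1}
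$$

*In particular, $\sum_{n=4}^N\rho_n(f)/n\le\frac65\log N+O(1)$.*

Thus the average regret is at most $1/3$ plus $13/3$ times the growth exponent of the ideal degrees of freedom. That exponent is at most $1/5$.

To state the optimality of this bound, let $\phi_j$ and $0=\kappa_1=\kappa_2<\kappa_3\le\cdots$ be the $L^2$-orthonormal eigenfunctions and the eigenvalues of the form $\int h''^2$ on $H^2[0,1]$. The periodic functions form a subspace of codimension two, so the min–max principle gives $\kappa_j^{1/4}=\pi j+O(1)$. Put $\theta_j=\int f\phi_j$ and

$$
\mathcal F_\beta=\Big\{f\in\mathcal F:\sum_j\kappa_j^{\beta/2}\theta_j^2<\infty\Big\},\qquad
\bar\rho(f)=\limsup_{N\to\infty}\frac1{\log N}\sum_{n=4}^N\frac{\rho_n(f)}n .
$$

Note that $\mathcal F_2=\mathcal F$.

THEOREM 2.3. *For $2\le\beta<4$,*

$$
\inf\ \sup_{f\in\mathcal F_\beta}\bar\rho(f)=\frac13+\frac{13}{3(2\beta+1)},
$$

*where the infimum is over all sequences of selection rules, which may depend on $\beta$ and $\sigma$. Both $C_p$ and GCV attain it, for all $\beta$ simultaneously. For $\beta=2$ the value is $6/5$.*

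## 3. The geometry of the averaged regret.

3.1. *Tilting.* For continuously differentiable functions $L$ and $U$ on a compact interval, define

$$
\Delta(L,U)=\max\{L(x):x\text{ minimizes }U\}-\min L .
$$

This is the regret from minimizing $U$ in place of $L$. In Sections 3.1 and 3.2, $\|\cdot\|$ is the $L^2$ norm on the interval.

Adding $\mu x$ to both functions tilts their graphs. As $\mu$ varies, the minimizer of $U+\mu x$ jumps across the nonconvex parts of $U$, and near a jump the regret can be large. The next theorem shows that the integral over all tilts nevertheless obeys the bound that is exact for convex functions.

THEOREM 3.1. *For all $L,U\in C^1$,*

$$
\int_{-\infty}^\infty\Delta(L+\mu x,\,U+\mu x)\,d\mu\le\tfrac12\|L'-U'\|^2,
$$

*with equality when $L$ and $U$ are convex.*

PROOF. Let $\breve U$ and $\breve L$ be the greatest convex minorants, with bounded nondecreasing derivatives $p$ and $q$. For all but countably many $\mu$, the function $U+\mu x$ has a unique minimizer, and the points to its left are, up to a null set, those with $\mu<-p(x)$. The same holds for $L$ and $q$. Hence

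$$
\Delta(L+\mu x,U+\mu x)=\int(L'+\mu)\big(1_{\{\mu<-p\}}-1_{\{\mu<-q\}}\big)\,dx .
$$

By Fubini's theorem, the integral over $\mu$ equals

$$
\tfrac12\|L'-p\|^2-\tfrac12\|L'-q\|^2=\langle L'-p,q-p\rangle-\tfrac12\|q-p\|^2. \tag{3.1}
$$

The function $U-\breve U$ is nonnegative, and it vanishes at the endpoints and on the support of $dp$. Integration by parts therefore gives

$$
\langle U'-p,q-p\rangle=-\int(U-\breve U)\,dq\le0 .
$$

So (3.1) is at most $\langle L'-U',q-p\rangle-\frac12\|q-p\|^2\le\frac12\|L'-U'\|^2$. In the convex case $p=U'$ and $q=L'$. □

3.2. *Approximate tilts.* In the statistical problem the tilt is not exact. The next two results deal with this.

LEMMA 3.2. *Fix a function $F$ and a point $u$, and consider all perturbations $G$ with $|G(x)-G(u)|\le\eta|x-u|$ for every $x$. Call $\mu$ a crossing value if $F+\mu x+G$ has a minimizer above $u$ for one such $G$, and a minimizer below $u$ for another. The crossing values lie in an interval of length $2\eta$.*

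PROOF. Let $x_+>u$ minimize $F+\mu_1x+G_1$, and let $x_-<u$ minimize $F+\mu_2x+G_2$. Compare each function at these two points and add the inequalities. The result is $(\mu_1-\mu_2)(x_+-x_-)\le2\eta(x_+-x_-)$. □

PROPOSITION 3.3. *Let $D=L-U$. Let $L_\mu,U_\mu\in C^1$ depend measurably on $\mu$ in some interval, and suppose that $|L_\mu'-L'-\mu|\le e$ and $|U_\mu'-U'-\mu|\le e$ for a function $e$ not depending on $\mu$. Then, with a universal $C$,*

$$
\int\Delta(L_\mu,U_\mu)\,d\mu\le\tfrac12\|D'\|^2+C\|e\|(\|D'\|+\|e\|).
$$

PROOF. Let $\hat x$, $\bar x$ and $x^*$ minimize $U_\mu$, $U+\mu x$ and $L_\mu$, respectively. Since $U_\mu(\hat x)\le U_\mu(\bar x)$,

$$
L_\mu(\hat x)-L_\mu(\bar x)\le\Big|\int_{\bar x}^{\hat x}(|D'|+2e)\Big| .
$$

Also,

$$
L_\mu(\bar x)-L_\mu(x^*)\le\Delta(L+\mu x,U+\mu x)+\Big|\int_{\bar x}^{x^*}e\Big| .
$$

Let $\mathcal M$ be the uncentered Hardy–Littlewood maximal operator, and apply Lemma 3.2 with $F=U$. A point $u$ lies strictly between $\hat x$ and $\bar x$ for a set of $\mu$ of measure at most $2\mathcal Me(u)$. It lies strictly between $\bar x$ and $x^*$ for a set of measure at most $2\mathcal M(|D'|+e)(u)$. Integrate over $\mu$, and use Theorem 3.1, the Cauchy–Schwarz inequality and the $L^2$ boundedness of $\mathcal M$. □

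3.3. *Sample size as a tilt.* Consider the diagonal model

$$
z_j=g_j+\xi_j,\qquad g_j=\sqrt s\,\theta_j,\qquad a_j=1/(1+e^t\kappa_j),\qquad b_j=1-a_j,
$$

with independent standard normal $\xi_j$. For Theorem 2.1 we take $\kappa_j=k_j$ and $\lambda=e^t$. For splines we take the infinite sequences of Section 2.3; Lemma A.1 shows that this model approximates the regression problem with $s=n$ and $\lambda=ne^t$.

A dot denotes differentiation in $t$, so $\dot b_j=a_jb_j$. We suppress the index in sums. The loss is $L_s=\sum(az-g)^2$, and the risk is

$$
R_s=sB+V,\qquad B=\sum b^2\theta^2,\qquad V=\sum a^2,
$$

with

$$
\dot B=2\sum ab^2\theta^2>0,\qquad v:=-\dot V=2\sum a^2b>0 .
$$

Let $t_0(s)$ be a minimizer of $R_s$. It is nonincreasing in $s$, and $s\dot B=v$ there. Up to a term free of $t$, the $C_p$ criterion is $U_s=L_s-D_s$, where $D_s=2\sum\{a(\xi^2-1)-bg\xi\}$. Thus

$$
\dot U_s=2\sum ab(bz^2-1),\qquad \dot D_s=-2\sum ab(z\xi-1). \tag{3.2}
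$$

Fix $s_0>0$ and $0<\alpha<1$. The function $x(t)=\alpha s_0B(t)-(1-\alpha)V(t)$ is increasing, and

$$
R_{s_0}+\mu x=c_\mu R_s,\qquad c_\mu=1-(1-\alpha)\mu,\qquad s=s_0(1+\alpha\mu)/c_\mu. \tag{3.3}
$$

In the coordinate $x$, therefore, a change of sample size is a tilt, and $d\log s/d\mu=1+O(\mu)$. The bound of Theorem 3.1 becomes $\frac12\int\dot D_{s_0}^2/\dot x\,dt$. For splines, one value of $\alpha$ turns the expectation of this integrand into a derivative. Put $d=e^{-t/4}$.

LEMMA 3.4. *In the spline model with $d\ge1$, we have $\dot v=-v/4+O(1)$. If $\alpha=3/13$ and $w=\dot x$, then*

$$
\tfrac12E\dot D_{s_0}^2=\tfrac{s_0}3(\dot B+\ddot B)+\tfrac56v+O(1)=\tfrac{13}9(w+\dot w)+O(1). \tag{3.4}
$$

PROOF. Since $\kappa_j^{1/4}=\pi j+O(1)$, comparison with an integral gives, for integers $p\ge1$ and $q\ge0$,

$$
\sum a^pb^q=\frac d{4\pi}\operatorname{Beta}\big(p-\tfrac14,q+\tfrac14\big)+O(1). \tag{3.5}
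$$

Hence $2\sum a^2b^2=\frac5{12}v+O(1)$, and $\dot v=2\sum a^2b(1-3b)=-v/4+O(1)$. Moreover $\ddot B=2\sum ab^2(3a-1)\theta^2$, so $2\sum a^2b^2\theta^2=(\dot B+\ddot B)/3$ exactly. By (3.2),

$$
\tfrac12E\dot D_{s_0}^2=2\sum a^2b^2(s_0\theta^2+2),
$$

which gives the first equality. The second follows from $w=(3s_0\dot B+10v)/13$. □

Dividing (3.4) by $w$ gives $\frac{13}9\frac{d}{dt}(t+\log w)$, up to a negligible error. The integral depends only on its endpoints, where the stationarity condition determines $w$. The shape of the risk between the endpoints drops out, and this is why Theorem 2.2 needs no regularity condition.

**4. A lower bound for all selection rules.** Fix $5<\gamma<9$, and divide the indices into blocks $\mathcal B_m=\{j:m^2\le j<(m+1)^2\}$, $m\ge1$. Let $\Pi_\gamma$ be the law of $f=\sum\theta_j\phi_j$, where

$$
\theta_j=m^{-\gamma}\sqrt{u_m}\,\eta_j,\qquad j\in\mathcal B_m .
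$$

Here the $\eta_j$ are standard normal, the $u_m$ have density $p_0(u)=2\cos^2\{\pi(u-1)\}$ on $[\frac12,\frac32]$, and all are independent. Then $E\theta_j^2\sim j^{-\gamma}$, so $f\in\mathcal F_\beta$ almost surely whenever $2\beta+1<\gamma$.

THEOREM 4.1. *For every sequence of selection rules,*

$$
\bar\rho(f)\ge\frac13+\frac{13}{3\gamma}\qquad\text{for }\Pi_\gamma\text{-almost every }f .
$$

The random scales $u_m$ average out of the risk. Their role is to prevent the data from revealing the error $\dot D$ in the slope of the $C_p$ criterion.

To make this precise, note that $EB\sim c_1d^{1-\gamma}$ and $v\sim c_2d$ as $d\to\infty$, by Riemann sums, with $c_1,c_2>0$. Define $t_n$ by $nc_1d^{1-\gamma}=4c_2d/(\gamma-1)$, and put $v_n=v(t_n)$. At $t_n$ we have $d\asymp v_n\asymp n^{1/\gamma}$.

LEMMA 4.2. *In the diagonal model with $s=n$ and prior $\Pi_\gamma$, the conditional law of $\dot D_n(t_n)/\sqrt{v_n}$ given $\mathbf z$ converges weakly, in probability, to $N(0,(\gamma+13)/6)$. This remains true if one also conditions on a fixed finite number of blocks of $\theta$.*

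The limit does not depend on $\mathbf z$, so no correction to $C_p$ can predict its error. Both results are proved in the Appendix.

PROOF OF THEOREM 2.3. For $f\in\mathcal F_\beta$ we have $df_0(n)=O(n^{1/(2\beta+1)})$; see (A.7). So (2.1) gives the upper bound. For the lower bound, apply Theorem 4.1 and let $\gamma\downarrow2\beta+1$. □

**5. Discussion.** On average over sample sizes, choosing the smoothing parameter costs little more than estimating one coefficient, and the classical criteria pay the least possible worst-case price. We close with four remarks.

REMARK 5.1. *The average.* The theorems do not assert a bounded regret at every sample size. They do show that a large regret is rare: for $f\in\mathcal F$, the set of $n$ with $\rho_n(f)>r$ has upper logarithmic density at most $6/(5r)$.

REMARK 5.2. *Stabler criteria.* Theorem 4.1 covers generalized maximum likelihood, the extended exponential criterion, inflated penalties, plug-in rules and Bayesian choices of $\lambda$. By Theorem 2.2, $C_p$ and GCV attain its bound almost surely. Hence none of these rules has a smaller $\bar\rho$ on a set of positive $\Pi_\gamma$-probability. This is compatible with the gains found by Hall and Johnstone (1992), which exploit further smoothness. It is also compatible with the efficiency of maximum likelihood under its own Gaussian prior [Kou (2003)].

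REMARK 5.3. *Scope.* The sharp constant is proved for Gaussian errors and equally spaced points. Straight lines, for which $df_0$ does not grow, are excluded, as in Kou (2004). The lower bound concerns rules that return one spline from the family, and does not cover combinations of splines.

REMARK 5.4. *Origins of the tools.* The proof of Theorem 3.1 combines three known devices:

- the switch relation of Groeneboom (1985);
- the representation of squared error as a mixture of threshold losses [Schervish (1989) and Ehm, Gneiting, Jordan and Krüger (2016)];
- the projection inequality behind sharp oracle bounds in shape-restricted regression [Bellec (2018)].

Lemma A.1 uses ideas from Cox (1988), Brown and Low (1996) and, for GCV, Li (1986). Treating selection as the prediction of a function of both signal and noise follows Hall and Johnstone (1992). The integration by parts in Lemma 4.2 is that of the van Trees inequality [Gill and Levit (1995)].

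## APPENDIX: DETAILED PROOFS

The constants $c,C$ are universal in the proof of Theorem 2.1. Elsewhere they may depend on $f$ or $\gamma$. We use two standard facts about a polynomial of degree at most two in Gaussian variables [Janson (1997)]: all its $L^p$ norms, $1\le p<\infty$, are equivalent, and it exceeds $r$ times its $L^2$ norm with probability at most $Ce^{-cr}$.

The noise in the diagonal model is carried by

$$
Z=\Big(\sum bg\xi,\ \sum b^2g\xi,\ \sum a(\xi^2-1),\ \sum a^2(\xi^2-1)\Big).
$$

Indeed,

$$
L_s-R_s=-2Z_1+2Z_2+Z_4,\qquad U_s-R_s=2Z_2-2Z_3+Z_4. \tag{A.1}
$$

Changing $s$ only rescales $Z_1$ and $Z_2$. The first two derivatives of $a,a^2,b,b^2$ are bounded by $Cab$. Also, $\{a(t)-a(u)\}^2$ is at most each of $|a^2(t)-a^2(u)|$ and $|b^2(t)-b^2(u)|$. Therefore

$$
\begin{aligned}
E|\dot Z|^2+E|\ddot Z|^2&\le C(s\dot B+v),\\
E|Z(t)-Z(u)|^2&\le C\{s|B(t)-B(u)|+|V(t)-V(u)|\}.
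\end{aligned}\tag{A.2}
$$

PROOF OF THEOREM 2.1. We have $\dot R_s=2\sum a^2b(\lambda sk\theta^2-1)$, which is negative for small $\lambda$ and positive for large $\lambda$. So $0<\lambda_0<\infty$, and $1/(s\lambda_0)$ is a weighted mean of the $k_i\theta_i^2$ with weights $k_i/(1+\lambda_0k_i)^3$. Changing $\lambda_0$ changes the ratio of any two positive weights by a factor of at most $(k_{\max}/k_{\min})^3$. Hence $\lambda_0(s_0/2)/\lambda_0(4s_0)\le8(k_{\max}/k_{\min})^3$, which proves the second inequality.

For the first, rescale $\theta$ so that $s_0=1$. Take $\alpha=1/2$ in (3.3), and evaluate $Z$ at $s=1$. For $1\le s\le2$ we have $0\le\mu\le2/3$ and $ds/s\le2\,d\mu$.

*Step 1: two maximal bounds.* By (A.2), $E|Z(t)-Z(u)|^4\le C|x(t)-x(u)|^2$. Dyadic chaining in the coordinate $x$ gives

$$
E\sup_{|x(t)-x(u)|\le r}|Z(t)-Z(u)|^4\le Cr^2 .
$$

Summing over the shells $2^l\le|x(t)-x(u)|\le2^{l+1}$, $l\geq 0$, and using $E(X-r)_+\le EX^4/r^3$, we get for each $c>0$

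$$
E\sup_t\{|Z(t)-Z(u)|-c|x(t)-x(u)|\}\le C_c. \tag{A.3}
$$

Next let $\eta(u)=\sup_{t\ne u}|Z(t)-Z(u)|/|x(t)-x(u)|$. We claim that

$$
E\eta(u)^2\le C/\dot x(u). \tag{A.4}
$$

Since $|\ddot x|\le2\dot x$, we have $\dot x(t)\asymp\dot x(u)$ for $|t-u|\le1$. On that range the ratio defining $\eta(u)$ is at most $C\int_{u-1}^{u+1}(|\dot Z|+|\ddot Z|)/\dot x(u)$, and (A.2) applies. For $|t-u|>1$ we have $|x(t)-x(u)|\ge c\dot x(u)$. The shell starting at $2^lc\dot x(u)$ contributes at most $C\{2^l\dot x(u)\}^{-1/2}$ in $L^2$ norm. Summing over $l$ proves (A.4).

*Step 2: truncation.* Let $\hat t$ and $t^*$ minimize $U_s$ and $L_s$. Then

$$
\rho(s)\le E\{D_s(\hat t)-D_s(t^*)\},\qquad\omega(s)=E\{D_s(\hat t)-D_s(t_0(s))\}.
$$

It therefore suffices to bound the integral of $E|Z(t_1)-Z(t_2)|$, where $t_1,t_2$ are any two of $\hat t,t^*,t_0(s)$.

Let $t_-=t_0(4)$ and $t_+=t_0(1/2)$, and let $\tilde t$ denote the point of $[t_-,t_+]$ nearest to $t$. For $t>t_+$, the optimality of $t_+$ gives $V(t_+)-V(t)\le\frac12\{B(t)-B(t_+)\}$. For $t<t_-$, likewise, $B(t_-)-B(t)\le\frac14\{V(t)-V(t_-)\}$. In both cases

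$$
R_s(t)-R_s(\tilde t)\ge\tfrac12|x(t)-x(\tilde t)|,\qquad1\le s\le2 .
$$

By (A.1), each of the three minimizers then satisfies $|Z(t)-Z(\tilde t)|\ge c|x(t)-x(\tilde t)|$. Consequently

$$
|Z(t)-Z(\tilde t)|\le2|Z(t)-Z(\tilde t)|-c|x(t)-x(\tilde t)|,
$$

and the right side has bounded expectation by (A.3) at $u=t_\pm$.

*Step 3: crossings.* We have

$$
|Z(\tilde t_1)-Z(\tilde t_2)|\le\int_{t_-}^{t_+}|\dot Z(u)|\,1\{u\text{ is strictly between }t_1\text{ and }t_2\}\,du .
$$

By (3.3) and (A.1), both $t_1$ and $t_2$ minimize functions $R_1+\mu x+G$ with $|G(t)-G(u)|\le C\eta(u)|x(t)-x(u)|$. Lemma 3.2 bounds the integral of the indicator over $\mu$ by $C\eta(u)$. Finally $E|\dot Z(u)|\eta(u)\le C$ by (A.2) and (A.4). The total is at most $C(1+t_+-t_-)$. □

*Reduction to the diagonal model.* From now on we consider splines, with $\lambda=ne^t$ and $d=e^{-t/4}$. For $f\in\mathcal F$,

$$
c\min(1,d^{-8})\le B\le Cd^{-4},\qquad V\asymp1+d .
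$$

Thus $\min R_s\le Cs^{1/5}$ for large $s$, and

$$
cs^{1/10}\le d\le Cs^{1/5}\qquad\text{at }t_0(s). \tag{A.5}
$$

Let $T_n=\{t:n^{1/11}\le d\le n^{1/4}\}$. Write $L^{(n)}$ and $R^{(n)}$ for the loss and risk in the regression problem, and $U^{(n)}$ for either criterion.

LEMMA A.1. *The regression errors and $(\xi_j)$ can be defined on one probability space so that, for each $f\in\mathcal F$, the following hold outside an event of probability $O(n^{-5})$.*

(i) *Outside $T_n$, each of $L^{(n)},U^{(n)},R^{(n)}$ exceeds its minimum by at least $cn^{1/4}$. Also $\min L^{(n)}\le Cn^{1/5}$.*

(ii) *On $T_n$, for all $s\in[n,n+1]$, $|\dot L^{(n)}-\dot L_s|+|\dot U^{(n)}-\dot U_s|\le n^{-1/5}$.*

(iii) *On $T_n$, for all $s\in[n,n+1]$, each of $\dot L^{(n)},\dot U^{(n)},\dot R^{(n)}$ is within $n^{-1/30}(s\dot B+v)$ of $\dot R_s$.*

PROOF. *Step 1: coupling.* Let $W$ be Gaussian white noise on $[0,1]$, and let $I_i=[(i-1)/n,i/n]$, so that $x_i\in I_i$. Put $\xi_j=W(\phi_j)$ and $\varepsilon_i=W(\sqrt n\,1_{I_i})$. Identify $\mathbf y\in\mathbb R^n$ isometrically with $\sqrt n\sum y_i1_{I_i}\in L^2$, and extend $A=\mathbf A_\lambda$ by zero on the orthogonal complement of these step functions. Let $\mathcal A$ be the operator with eigenfunctions $\phi_j$ and eigenvalues $a_j$.

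Give $H^2$ the norm $\|h\|_t^2=\|h\|^2+e^t\|h''\|^2$, in which $(\sqrt{a_j}\phi_j)$ is an orthonormal basis. Let $J:H^2\to L^2$ be the inclusion, and let $Sh=\sum h(x_i)1_{I_i}$. With $K=I-J^*J$ and $H=S^*S-J^*J$, the normal equations give

$$
\mathcal A=JJ^*,\qquad A=S(I+H)^{-1}S^*,\qquad(I-\mathcal A)Jf=JKf,\qquad(I-A)Sf=S(I+H)^{-1}Kf .
$$

Since $0\le K\le I$, we have $\|Kf\|_t^2\le\langle Kf,f\rangle_t=d^{-4}\|f''\|^2$.

Now $\|(S-J)h\|\le\|h'\|/n$, and the interpolation inequality says that $\|h'\|\le C(r\|h\|+\|h''\|/r)$ for $r\ge1$. It gives $\|h'\|\le Cd\|h\|_t$ and $\|\phi_j'\|\le Cj$. Hence, on $T_n$,

$$
\|S-J\|_{\rm op}\le Cd/n,\qquad\|S-J\|_{\rm HS}\le Cd^{3/2}/n,\qquad\|J\|_{\rm op}\le1,\qquad\|J\|_{\rm HS}\le Cd^{1/2}.
$$

It follows that both $H$ and $A-\mathcal A$ have operator norm $O(d/n)$ and trace norm $O(d^2/n)$. The bias vectors $\mathbf r_n=\sqrt n(I-A)Sf$ and $\mathbf r=\sqrt s(I-\mathcal A)f$ satisfy

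$$
\|\mathbf r\|\le C\sqrt n\,d^{-2},\qquad\|\mathbf r_n-\mathbf r\|\le C(d/n)\sqrt n\,d^{-2}.
$$

Let $Q(T)$ be the centered quadratic form in $W$ with symmetric operator $T$; its variance is $2\|T\|_{\rm HS}^2$. Then

$$
\begin{aligned}
L^{(n)}&=\|\mathbf r_n\|^2+\operatorname{tr}A^2-2W(A\mathbf r_n)+Q(A^2),\\
C_\lambda-\|\boldsymbol\varepsilon\|^2+n&=\|\mathbf r_n\|^2+\operatorname{tr}A^2+2W((I-A)\mathbf r_n)+Q(A^2-2A).
\end{aligned}
$$

The same expressions in $(\mathcal A,\mathbf r)$ give $L_s$ and $U_s$. Both pairs obey $\dot A=A^2-A$ and $\dot{\mathbf r}=A\mathbf r$. So these expressions and their derivatives are sums of terms

$$
\langle\mathbf r,P(A)\mathbf r\rangle,\qquad W(P(A)\mathbf r),\qquad\operatorname{tr}AP(A),\qquad Q(AP(A)),
$$

with fixed polynomials $P$. On $T_n$, corresponding terms in the two models differ in $L^2$ norm by at most

$$
C(d^{-3}+n^{-1/2}d^{-1}+d^2/n)\le Cn^{-1/4}.
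$$

*Step 2: uniformity.* Each process we need to bound is a Gaussian polynomial of degree at most two. Each is Lipschitz in its parameters, with a constant whose moments grow polynomially in $n$. (Use $(t,s)$ as parameters on $T_n$, and $\lambda/(1+\lambda)$ on the whole range.) Apply the Gaussian tail bound on a grid of polynomial size. Outside an event of probability $O(n^{-5})$, every $L^2$ bound in this proof then holds uniformly, at the cost of a factor $n^{1/100}$.

This proves (ii) for $C_p$. Statement (iii) follows from (ii), Step 1 and (A.2), because $v\ge cn^{1/11}$ on $T_n$.

The squared bias and the variance are monotone in $t$. Applying Step 1 at the ends of $T_n$ shows that $R^{(n)}\ge cn^{1/4}$ outside $T_n$, whereas $R^{(n)}\le Cn^{1/5}$ at $d=n^{1/5}$. Both $L^{(n)}$ and $C_\lambda-\|\boldsymbol\varepsilon\|^2+n$ have mean $R^{(n)}\geq 2$ and variance at most $CR^{(n)}$. This proves (i), apart from GCV.

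*Step 3: GCV.* We first record that

$$
k_{j+2}\asymp j^4/n,\qquad1\le j\le n-2 .
$$

Indeed, the penalty matrix is $(n-1)^3\nabla'\mathbf R^{-1}\nabla$, where $\nabla$ takes second differences and $\mathbf R$ is tridiagonal with rows $(\frac16,\frac23,\frac16)$ [Green and Silverman (1994), Section 2.1]. The eigenvalues of $\mathbf R$ lie in $[\frac13,1]$. The matrix $\nabla\nabla'$ has norm at most 16. It is a nonnegative rank-two perturbation of the square of the tridiagonal matrix with rows $(-1,2,-1)$, whose eigenvalues are $4\sin^2\{j\pi/(2n-2)\}$. Interlacing gives the claim.

Let $\bar b=1-\operatorname{tr}\mathbf A_\lambda/n$ and $\mathbf G=(\mathbf I-\mathbf A_\lambda)/\bar b$. Then $\mathrm{GCV}_\lambda=\|\mathbf G\mathbf y\|^2$ and $\operatorname{tr}\mathbf G=n$. By the bound just proved, the $(j+2)$th eigenvalue of $\mathbf G$ is at most $C\min[1,\{j/\min(d,n)\}^4]$. Therefore $\mathrm{GCV}_\lambda-\|\boldsymbol\varepsilon\|^2$ has mean

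$$
\tilde R=\|\mathbf G\mathbf f\|^2+\|\mathbf G-\mathbf I\|_{\rm HS}^2\geq 2
$$

and variance at most $C\tilde R$.

For $d\le n^{1/11}$, the first term of $\tilde R$ is at least $\|\mathbf r_n\|^2\ge cn^{1/4}$. For $d\ge n^{1/4}$, at least $cn^{1/4}$ eigenvalues of $\mathbf G$ are below $1/2$, so the second term is at least $cn^{1/4}$. Everywhere $\tilde R\le R^{(n)}/\bar b^2$, which is $O(n^{1/5})$ at $d=n^{1/5}$. This proves (i).

Finally, put $\hat\sigma^2=\|\mathbf y-\mathbf A_\lambda\mathbf y\|^2/(n\bar b)$. Then

$$
\frac d{dt}\mathrm{GCV}_\lambda=\bar b^{-2}\{\dot C_\lambda+2(\hat\sigma^2-1)\operatorname{tr}\dot{\mathbf A}_\lambda\}.
$$

On $T_n$ we have $1-\bar b=O(d/n)$ and $\operatorname{tr}\dot{\mathbf A}_\lambda=O(d)$. In $L^2$ norm, $\dot C_\lambda=O(nd^{-4}+d)$ and $\hat\sigma^2-1=O(n^{-1/2}+d^{-4})$. So the derivatives of the two criteria differ by $O(n^{-1/4})$ in $L^2$ norm. This proves (ii) and (iii) for GCV. □

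PROOF OF THEOREM 2.2. *Step 1: locating the minimizers.* Work on the event of Lemma A.1. Let $F$ be one of $L^{(n)},U^{(n)},R^{(n)}$, let $s\in[n,n+1]$, and put $\epsilon=n^{-1/30}$. By (iii), on $T_n$,

$$
\dot F\ge(1-\epsilon)s\dot B-(1+\epsilon)v>(1+\epsilon)\dot R_{s'},\qquad s'=se^{-3\epsilon}.
$$

By (A.5), $t_0(s')\in T_n$. Integrating from that point shows that $F$ has no minimizer to its right. The symmetric argument applies on the left, so

$$
t_0(se^{3\epsilon})\le\text{every minimizer of }F\le t_0(se^{-3\epsilon}). \tag{A.6}
$$

Also $\operatorname{tr}\mathbf A_\lambda\asymp d$ on $T_n$, by (3.5) and the trace-norm bound. If $f\in\mathcal F_\beta$ with $\beta\le4$, then $b_j^2\le(e^t\kappa_j)^{\beta/2}$ gives $B\le Cd^{-2\beta}$. Hence $\min R_s\le Cs^{1/(2\beta+1)}$, and (A.6) yields

$$
df_0(n)=O(n^{1/(2\beta+1)}). \tag{A.7}
$$

*Step 2: one window.* Let $s_0=e^\tau$ be large, and put $\delta=\delta(\tau)=e^{-\tau/70}$. Consider the window $s\in[s_0,s_0e^\delta]$. Define

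$$
t_-=t_0(s_0e^{\delta+\delta^2}),\qquad t_+=t_0(s_0e^{-\delta^2}),\qquad\Lambda=t_+-t_- .
$$

The conclusions of Lemma A.1 hold for all $n=\lfloor s\rfloor$ in the window, except with probability $O(s_0^{-4})$. The loss is always at most $2\|\boldsymbol\varepsilon\|^2+2\|\mathbf f\|^2$, so the exceptional event contributes $O(1/s_0)$ to each regret. Off that event, (A.6) places all the minimizers in $[t_-,t_+]$.

Apply Proposition 3.3 on this interval, in the coordinate $x$ with $\alpha=3/13$, to

$$
L=L_{s_0},\qquad U=U_{s_0},\qquad L_\mu=c_\mu L^{(\lfloor s\rfloor)},\qquad U_\mu=c_\mu U^{(\lfloor s\rfloor)}.
$$

Here $s$ and $\mu$ are related by (3.3). Evaluate $Z$ at $s_0$. By (3.3), (A.1) and Lemma A.1(ii), we may take

$$
e=C(s_0^{-1/5}+\delta|\dot Z|)/w .
$$

On $[t_-,t_+]$ we have $w\ge\frac{10}{13}v\ge cs_0^{1/10}$. Since $dx=w\,dt$, (A.2) gives $E\|e\|^2\le C\delta^2\Lambda$ and $E\|D'\|^2\le C\Lambda$. The error term of Proposition 3.3 thus has expectation $O(\delta\Lambda)$.

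For the main term, Lemma 3.4 gives

$$
\begin{aligned}
\tfrac12E\|D'\|^2&=\tfrac{13}9\big\{\Lambda+[\log v]_{t_-}^{t_+}+[\log(w/v)]_{t_-}^{t_+}\big\}+O(\delta\Lambda)\\
&=\tfrac{13}{12}\Lambda+\tfrac{13}9[\log(w/v)]_{t_-}^{t_+}+O(\delta\Lambda).
\end{aligned}
$$

At $t_0(s)$, stationarity gives $w/v=(3s_0/s+10)/13$. So the last bracket equals $3\delta/13+O(\delta^2)$, and the main term is $\frac{13}{12}\Lambda+\frac13\delta+O(\delta\Lambda+\delta^2)$.

Define the increasing function $\Psi(\tau)=\frac13\tau-\frac{13}{12}t_0(e^\tau)$. Both $c_\mu$ and $d\log s/d\mu$ are $1+O(\delta)$, so we have shown that

$$
\int_{e^\tau}^{e^{\tau+\delta}}\rho_{\lfloor s\rfloor}\frac{ds}s\le(1+C\delta)\{\Psi(\tau+\delta+\delta^2)-\Psi(\tau-\delta^2)\}. \tag{A.8}
$$

*Step 3: sliding the window.* It suffices to treat large $M$. Multiply (A.8) by $\{1+C_1\delta(\tau)\}/\delta(\tau)$, and integrate over $\log(2M)-0.1\le\tau\le\log(N+1)$.

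The function $\delta$ changes by a factor $1+O(\delta)$ across a window. So if $C_1$ is large enough, each $s\in[2M,N+1]$ receives total weight at least $1+1/\lfloor s\rfloor$ on the left. On the right, each point $\tau'$ receives weight at most $1+C\delta(\tau')$ in the measure $d\Psi$. By (A.5), $\Psi$ grows at most linearly, so $\int^\infty\delta\,d\Psi<\infty$. Therefore

$$
\sum_{n=2M}^N\frac{\rho_n}n\le\Psi(\log N+0.2)-\Psi(\log(2M)-0.2)+C .
$$

Applying (A.6) to $R^{(2N)}$ and $R^{(M)}$ gives

$$
-t_0(Ne^{0.2})\le4\log df_0(2N)+C,\qquad t_0(2Me^{-0.2})\le-4\log df_0(M)+C .
$$

This proves (2.1). The last assertion of the theorem follows from (A.7) with $\beta=2$, since $\frac13+\frac{13}{15}=\frac65$. □

*The lower bound.* In the remaining proofs $s=n$, and probabilities include the prior unless $f$ is said to be fixed. For $t-t_n$ bounded, we have $Eg_j^2\asymp(d/j)^\gamma$ and $b_j^2\le C\min\{1,(j/d)^8\}$. The block containing $j$ has $O(\sqrt j)$ members. Hence

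$$
\max_m\sum_{j\in\mathcal B_m}(b_j^2Eg_j^2+a_j^2)\le C(d^{1/2}+d^{\gamma-8})=o(d). \tag{A.9}
$$

PROOF OF LEMMA 4.2. All quantities are evaluated at $t_n$. Every derivative of $B$ is bounded by a constant times $B$, so the relation $EB\sim c_1d^{1-\gamma}$ may be differentiated. This gives $nE\dot B\sim v_n$ and $nE\ddot B\sim(\gamma-1)v_n/4$. By (3.4), $E\dot D_n^2\sim(\gamma+13)v_n/6$.

Let $e_m=\min_{j\in\mathcal B_m}a_jb_j$ and

$$
X_m=-2e_m\sum_{j\in\mathcal B_m}(z_j\xi_j-1).
$$

The function $\log(a_jb_j)$ is 1-Lipschitz in $\log\kappa_j$. So $e_m/(a_jb_j)\to1$ as $m\to\infty$, uniformly in $n$ and $j\in\mathcal B_m$. The terms $z_j\xi_j-1$ are centered and uncorrelated. Together with (A.9), these facts give $E(\dot D_n-\sum X_m)^2=o(d)$.

Given $u_m$, the variable $X_m$ is a Gaussian polynomial of degree two. Since $u_m\in[\frac12,\frac32]$, we have $EX_m^4\le C(EX_m^2)^2$. By (A.9), $\sum EX_m^4=o(d^2)$.

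The blocks are independent, both unconditionally and given $\mathbf z$. Put $\bar X_m=E(X_m\mid\mathbf z)$. We claim that

$$
\sum_mE\bar X_m^2=o(d). \tag{A.10}
$$

Let $\tau_m=nm^{-2\gamma}$, and let $p(\mathbf z\mid u)$ be the density of the $m$th block of $\mathbf z$ given $u_m=u$. Then $E(X_m\mid\mathbf z,u_m)=-2e_mY_m$, where

$$
Y_m=\sum_{j\in\mathcal B_m}\Big(\frac{z_j^2}{1+\tau_mu_m}-1\Big)=2(u_m+\tau_m^{-1})\,\partial_u\log p(\mathbf z\mid u_m).
$$

The density $p_0$ vanishes at its endpoints, so integration by parts gives

$$
E(Y_m\mid\mathbf z)=-2E\{1+(u_m+\tau_m^{-1})\,p_0'(u_m)/p_0(u_m)\mid\mathbf z\}.
$$

Since $p_0$ has finite Fisher information and $EY_m^2=2|\mathcal B_m|$,

$$
E\bar X_m^2\le Ce_m^2\min\{(1+\tau_m^{-1})^2,|\mathcal B_m|\}.
$$

For fixed $r>1$, the blocks with $m^2\le rd$ contribute $O(\sqrt d)$ in total. The others contribute at most $C\sum_{j>rd}a_j^2\le Cr^{-7}d$. Letting $r\to\infty$ proves (A.10).

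The $\bar X_m$ are independent and centered, so $\sum\bar X_m=o_P(\sqrt d)$. The sum $\sum E(X_m^2\mid\mathbf z)$ has variance at most $\sum EX_m^4=o(d^2)$. Hence

$$
v_n^{-1}\sum\operatorname{var}(X_m\mid\mathbf z)\to(\gamma+13)/6
$$

in probability. The conditional fourth moments sum to $o_P(d^2)$, and Lyapunov's theorem applies conditionally on $\mathbf z$.

Finally, any fixed set of blocks contributes $o_P(\sqrt d)$, and conditioning on it does not affect the other blocks. □

PROOF OF THEOREM 4.1. Fix $\ell>0$. For a loss function $F$, let

$$
\Gamma(F,t)=\min\{F(t)-\min F,\ \ell\}.
$$

Put $\nu=(\gamma+13)/(3\gamma)$ and $\nu_\ell=E\min(\nu\chi_1^2,\ell)$.

*Step 1: quadratic approximation.* By (A.9) and independence of the blocks, each of $\sum b^2g^2$, $\sum a^2\xi^2$ and $L_n$ has variance $o(d^2)$. So, in probability,

$$
L_n(t_n+u)/v_n\to\psi(u)=\frac4{\gamma-1}e^{(\gamma-1)u/4}+4e^{-u/4}.
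$$

The derivatives of every order of the left side are bounded in $L^2$, locally uniformly in $u$. The convergence therefore holds in $C^2$ on compact sets. The same is true of $U_n$, because $D_n$ and its derivatives are $O_P(\sqrt{v_n})$ locally uniformly. The function $\psi$ is strictly convex, with $\psi'(0)=0$ and $\psi''(0)=\gamma/4$.

To control distant $t$, use

$$
\sqrt{L_n}\ge\Big|\Big(\sum b^2g^2\Big)^{1/2}-\Big(\sum a^2\xi^2\Big)^{1/2}\Big| .
$$

The first sum increases with $t$ and the second decreases. It follows that, with probability tending to one, $L_n\ge\min L_n+v_n$ outside a fixed neighborhood of $t_n$. Thus the minimizer $t^*$ of $L_n$ satisfies $t^*-t_n\to0$, and

$$
\sup_t\Big|\Gamma(L_n,t)-\min\Big\{\frac{\gamma v_n}8(t-t^*)^2,\ell\Big\}\Big|\to0 \tag{A.11}
$$

in probability.

Let $\tilde t$ minimize $U_n$ over $[t_n-1,t_n+1]$. By (3.2), it is a function of $\mathbf z$. Also $\tilde t-t_n\to0$ in probability. With probability tending to one $\dot U_n(\tilde t)=0$, so

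$$
\dot L_n(\tilde t)=\dot D_n(\tilde t)=\dot D_n(t_n)+o_P(\sqrt{v_n}).
$$

Writing $\Xi_n=\dot D_n(t_n)/\sqrt{v_n}$, we obtain

$$
\sqrt{v_n}(\tilde t-t^*)=4\Xi_n/\gamma+o_P(1). \tag{A.12}
$$

*Step 2: arbitrary rules in the diagonal model.* Let $\hat t$ be any function of $\mathbf z$. By (A.11) and (A.12),

$$
\Gamma(L_n,\hat t)=\min\{(2/\gamma)(\Xi_n-\zeta_n)^2,\ell\}+o_P(1),
$$

where $\zeta_n=\gamma\sqrt{v_n}(\tilde t-\hat t)/4$ is a function of $\mathbf z$. As functions of $\Xi_n$, these truncated quadratics are bounded and Lipschitz uniformly in $\zeta_n$. For a centered normal variable, their expectation is smallest at $\zeta_n=0$. Since $(2/\gamma)(\gamma+13)/6=\nu$, Lemma 4.2 gives

$$
\liminf_nE\{1_{\mathcal G}(f)\,\Gamma(L_n,\hat t)\}\ge\nu_\ell\,\Pi_\gamma(\mathcal G) \tag{A.13}
$$

for every set $\mathcal G$ determined by finitely many blocks. Since $\Gamma\le\ell$, approximation extends (A.13) to every measurable $\mathcal G$.

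*Step 3: return to regression.* Use the coupling of Lemma A.1, and put $\bar y_i=n\int_{I_i}f+\varepsilon_i$. Then

$$
\bar y_i=\sum_jz_j\langle\phi_j,\sqrt n\,1_{I_i}\rangle
$$

is a function of $\mathbf z$. Also $\|\bar{\mathbf y}-\mathbf y\|\le\|f'\|/\sqrt n$. For fixed $f$, the laws of $\mathbf y$ and $\bar{\mathbf y}$ are therefore at total variation distance $o(1)$.

Given a rule $\hat t(\mathbf y)$, let $\rho_n^\ell(f)=E_f\,\Gamma(L^{(n)},\hat t(\mathbf y))\le\rho_n(f)$. With $\bar L=\|\mathbf A_\lambda\bar{\mathbf y}-\mathbf f\|^2$, we conclude that

$$
\rho_n^\ell(f)=E_f\,\Gamma(\bar L,\hat t(\bar{\mathbf y}))+o(1).
$$

The square roots of $\bar L$ and $L^{(n)}$ differ by $O(n^{-1/2})$ uniformly in $t$, and $\min L^{(n)}=O_P(n^{1/5})$. Hence $\Gamma(\bar L,\cdot)-\Gamma(L^{(n)},\cdot)\to0$ uniformly, in probability.

Next, $T_n$ has length $O(\log n)$. By Lemma A.1(ii), $L^{(n)}-L_n$ oscillates by $o(1)$ on $T_n$. Outside $T_n$ both truncated regrets equal $\ell$ with probability tending to one, by Lemma A.1(i) and Step 1. So $\Gamma(L^{(n)},\cdot)-\Gamma(L_n,\cdot)\to0$ uniformly, in probability.

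By dominated convergence over $f$, and (A.13) applied to $\hat t(\bar{\mathbf y})$,

$$
\liminf_n\int_{\mathcal G}\rho_n^\ell\,d\Pi_\gamma\ge\nu_\ell\,\Pi_\gamma(\mathcal G).
$$

*Step 4: individual curves.* The logarithmic averages of $\rho_n^\ell$ are uniformly bounded. Let $\bar\rho^\ell(f)$ be their upper limit. The reverse Fatou lemma gives $\int_{\mathcal G}\bar\rho^\ell\,d\Pi_\gamma\ge\nu_\ell\Pi_\gamma(\mathcal G)$ for every measurable $\mathcal G$. Hence $\bar\rho\ge\bar\rho^\ell\ge\nu_\ell$ almost surely. Let $\ell\to\infty$ through the integers. □

## REFERENCES

BELLEC, P. C. (2018). Sharp oracle inequalities for least squares estimators in shape restricted regression. *Ann. Statist.* **46** 745–780.

BELLEC, P. C. and YANG, D. (2020). The cost-free nature of optimally tuning Tikhonov regularizers and other ordered smoothers. In *Proc. 37th International Conference on Machine Learning*. arXiv:1905.12517.

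BROWN, L. D. and LOW, M. G. (1996). Asymptotic equivalence of nonparametric regression and white noise. *Ann. Statist.* **24** 2384–2398.

CAUCHOIS, M., ALI, A. and DUCHI, J. (2021). A comment and erratum on "Excess optimism: How biased is the apparent error of an estimator tuned by SURE?" arXiv:2112.14353.

CHERNOUSOVA, E., GOLUBEV, Y. and KRYMOVA, E. (2013). Ordered smoothers with exponential weighting. *Electron. J. Stat.* **7** 2395–2419.

COX, D. D. (1988). Approximation of method of regularization estimators. *Ann. Statist.* **16** 694–712.

CRAVEN, P. and WAHBA, G. (1979). Smoothing noisy data with spline functions. *Numer. Math.* **31** 377–403.

EFRON, B. (2001). Selection criteria for scatterplot smoothers. *Ann. Statist.* **29** 470–504.

EHM, W., GNEITING, T., JORDAN, A. and KRÜGER, F. (2016). Of quantiles and expectiles: Consistent scoring functions, Choquet representations and forecast rankings. *J. Roy. Statist. Soc. Ser. B* **78** 505–562.

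GILL, R. D. and LEVIT, B. Y. (1995). Applications of the van Trees inequality: A Bayesian Cramér–Rao bound. *Bernoulli* **1** 59–79.

GREEN, P. J. and SILVERMAN, B. W. (1994). *Nonparametric Regression and Generalized Linear Models*. Chapman and Hall, London.

GROENEBOOM, P. (1985). Estimating a monotone density. In *Proc. Berkeley Conference in Honor of Jerzy Neyman and Jack Kiefer* **2** 539–555.

HALL, P. and JOHNSTONE, I. (1992). Empirical functionals and efficient smoothing parameter selection. *J. Roy. Statist. Soc. Ser. B* **54** 475–530.

HÄRDLE, W., HALL, P. and MARRON, J. S. (1988). How far are automatically chosen regression smoothing parameters from their optimum? *J. Amer. Statist. Assoc.* **83** 86–101.

JANSON, S. (1997). *Gaussian Hilbert Spaces*. Cambridge Univ. Press.

KNEIP, A. (1994). Ordered linear smoothers. *Ann. Statist.* **22** 835–866.

KOU, S. C. (2003). On the efficiency of selection criteria in spline regression. *Probab. Theory Related Fields* **127** 153–176.

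KOU, S. C. (2004). From finite sample to asymptotics: A geometric bridge for selection criteria in spline regression. *Ann. Statist.* **32** 2444–2468.

KOU, S. C. and EFRON, B. (2002). Smoothers and the $C_p$, generalized maximum likelihood, and extended exponential criteria: A geometric approach. *J. Amer. Statist. Assoc.* **97** 766–782.

LI, K.-C. (1986). Asymptotic optimality of $C_L$ and generalized cross-validation in ridge regression with application to spline smoothing. *Ann. Statist.* **14** 1101–1112.

MALLOWS, C. L. (1973). Some comments on $C_p$. *Technometrics* **15** 661–675.

SCHERVISH, M. J. (1989). A general method for comparing probability assessors. *Ann. Statist.* **17** 1856–1879.

TIBSHIRANI, R. J. and ROSSET, S. (2019). Excess optimism: How biased is the apparent error of an estimator tuned by SURE? *J. Amer. Statist. Assoc.* **114** 697–712.
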